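\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Linear Hat Guessing Is Not Monotone in the Number of Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the hat-guessing game on a graph, every vertex receives a hat in one of $q$ colours and must guess this colour after seeing only the hats of its neighbours. The graph is called linearly $q$-solvable if guesses that are affine functions over $\F_q$ can ensure that somebody is right. For unrestricted strategies, removing colours never makes the game harder. Alon, Ben-Eliezer, Shangguan and Tamo asked for a graph showing that this fails for linear strategies. We construct such graphs, with an arbitrarily large ratio between the two numbers of colours. For every prime $\ell$ we find arbitrarily large $n$-vertex graphs that are linearly solvable over every field of characteristic $\ell$ with at most $n$ elements, but over no field of another characteristic with at least $18n/\log\log n$ elements. We also give a graph on $31$ vertices that is linearly $25$-solvable but not linearly $23$-solvable. The main step is to show that a blocking set of size $O(q)$ over $\F_q$ has a positive proportion of its points in a subspace of dimension $O(\log q)$.
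\end{abstract}

\section{Introduction}
A player stands at each vertex of a finite simple graph $G$, and an adversary gives each of them a hat in one of $q$ colours. The players look at the hats of their neighbours, and then all name a colour at the same moment, following rules fixed in advance. We say that $G$ is \emph{$q$-solvable} if the rules can be chosen so that, whatever the adversary does, some player names the colour of their own hat. This game is due to Butler, Hajiaghayi, Kleinberg and Leighton \cite{butler}. A winning strategy for $q$ colours still wins if the adversary uses only some of them, so a $q$-solvable graph is $p$-solvable for every $p\le q$. Does this remain true if the players may only use linear algebra?

To make the question precise, let $q$ be a prime power and take the colours to be the elements of the field $\F_q$. A strategy is \emph{linear} if the guess of each player is an affine function of the colours that this player sees. The graph is \emph{linearly $q$-solvable} if it has a winning linear strategy over $\F_q$. The basic example is the complete graph $K_q$. Label its vertices by the elements of $\F_q$, and let the player labelled $a$ assume that the sum of all the colours is $a$. One of these assumptions is true, and the player who made it guesses correctly. Another example is the cycle $C_4$, which is linearly $3$-solvable \cite{gadouleau}.

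The systematic study of linear strategies was begun by Alon, Ben-Eliezer, Shangguan and Tamo \cite{abst}. They proved that cycles of length at least five are not linearly $3$-solvable, that bipartite graphs are not linearly solvable over any field of non-prime order, and that a $d$-degenerate graph can be linearly $q$-solvable only if $q\le d+1$. Alon and Chizewer \cite{chizewer} later showed that the complete $m$-partite graph with parts of size $n$ is not linearly $q$-solvable once $q\ge(c\log(nm))^m$, where $c$ is an absolute constant.

Since different fields need not be related to one another, there is no evident way to turn a linear strategy for $q$ colours into one for fewer colours. Alon, Ben-Eliezer, Shangguan and Tamo \cite[Section~1.3]{abst} observed that one can pass from a field to a subfield. They posed the problem of constructing a graph that is linearly $q$-solvable but not linearly $p$-solvable for some prime power $p<q$. In this paper we solve this problem. In fact, we find a range of field sizes, whose endpoints have an arbitrarily large ratio, in which linear solvability is decided by the characteristic alone.

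\begin{theorem}\label{main}
Let $\ell$ be a prime, let $d$ be sufficiently large in terms of $\ell$, and put $n=(\ell^d-1)/(\ell-1)$. There is a graph $G$ on $n$ vertices with the following properties.
\begin{enumerate}
\item $G$ is linearly $q$-solvable for every power $q$ of $\ell$ with $\ell\le q\le n$.
\item $G$ is not linearly $p$-solvable for any prime power $p$ that is coprime to $\ell$ and satisfies
\[
 p\ge\frac{18n}{\log\log n}.
\]
\end{enumerate}
\end{theorem}

We write $\log$ for the natural logarithm. Taking $\ell=2$, we obtain graphs that are linearly solvable with $(n+1)/2$ colours, although every odd number of colours for which they are linearly solvable is $o(n)$. These graphs are almost complete: each vertex has only $O((\log n)^3)$ non-neighbours.

Let us outline the proof. A winning linear strategy is a cover of a vector space by hyperplanes or, dually, a set of points that meets every hyperplane. Over $\F_p$, a set of $tp$ points with no small linear dependencies is missed by about an $e^{-t}$ proportion of the hyperplanes, as the Poisson approximation suggests. A winning strategy must therefore have many small dependencies, and we show that these force a large part of it into a subspace of logarithmic dimension. This is impossible if every large induced subgraph has much larger minimum rank. The minimum rank of a graph depends on the characteristic, and we exploit this to build a graph that has the obstruction in every characteristic except $\ell$. In characteristic $\ell$ the players win by the pigeonhole principle.

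We prove Theorem~\ref{main} in Section~\ref{sec:proof}. In Section~\ref{sec:more} we show that the single prime $\ell$ can be replaced by any nonempty finite set of primes, and we give an explicit solution to the original problem on $31$ vertices. Section~\ref{sec:limits} discusses how far the argument can go and lists some open problems.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
A matrix $M$ over a field $\F$, with rows and columns indexed by $V(G)$, \emph{fits} $G$ if $M_{vv}\ne0$ for every $v$, and $M_{uv}=0$ whenever $u$ and $v$ are distinct and non-adjacent. The \emph{minimum rank} $\mr_\F(G)$, introduced by Haemers \cite{haemers}, is the least rank of such a matrix. We write $G[S]$ for the subgraph induced by $S$, and $\langle\cdot,\cdot\rangle$ for the standard dot product.

Let $W$ be a finite-dimensional vector space over $\F_p$, where $p$ is a prime power. A \emph{point} of $W$ is a subspace of dimension one, and a \emph{line} is a subspace of dimension two. A set of points is \emph{independent} if vectors spanning them are linearly independent. A set $B$ of points is \emph{blocking} if every linear functional on $W$ vanishes on some point of $B$. A uniformly random functional vanishes on a given point with probability $1/p$, so every blocking set has at least $p$ points.

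We begin by translating linear strategies into this language.

\begin{lemma}\label{translate}
Let $G$ be a linearly $p$-solvable graph on $n$ vertices. There is a blocking set $B$ over $\F_p$ with $|B|\le n+1$ and the following property. If a subspace of dimension $r$ contains $s$ points of $B$, then there is a set $S$ of at least $s-1$ vertices with $\mr_{\F_p}(G[S])\le r$.
\end{lemma}
\begin{proof}
Put $V=V(G)$ and fix a winning linear strategy. There are a matrix $M$ that fits $G$ and constants $c_v$ such that $v$ guesses correctly on the assignment $x\in\F_p^V$ exactly when $(Mx)_v=c_v$. Let $M_v$ be the row of $M$ indexed by $v$, and let $B$ be the set of points of $\F_p^V\times\F_p$ spanned by the nonzero vectors
\[
 z_v=(M_v,-c_v)\quad(v\in V),\qquad z_\infty=(0,1).
\]
Every functional has the form $(y,y_0)\mapsto\langle y,x\rangle+y_0x_0$. If $x_0=0$, it vanishes at $z_\infty$. Otherwise it vanishes at $z_v$, where $v$ is a player who guesses correctly on the assignment $x/x_0$. Hence $B$ is blocking.

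A subspace of dimension $r$ that contains $s$ points of $B$ contains $z_v$ for all $v$ in a set $S$ of at least $s-1$ vertices. The rows $M_v$ with $v\in S$ then span a space of dimension at most $r$. The principal submatrix of $M$ on $S$ therefore has rank at most $r$, and it fits $G[S]$.
\end{proof}

Our winning strategies come from the classical fact that a projective geometry over a subfield can be a blocking set; see Bruen \cite{bruen} for the planar case and Jafari \cite{jafari} for the general form.

\begin{lemma}\label{strategy}
Let $\ell$ be a prime. Suppose that vectors $a_v,b_v\in\F_\ell^d$ are assigned to the vertices of $G$ so that
\begin{enumerate}
\item $\langle a_v,b_v\rangle=1$ for every $v$;
\item $\langle a_v,b_u\rangle=0$ whenever $u$ and $v$ are distinct and non-adjacent;
\item every point of $\F_\ell^d$ is spanned by some $a_v$.
\end{enumerate}
Then $G$ is linearly $\ell^j$-solvable for all $1\le j\le d-1$.
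\end{lemma}
\begin{proof}
Put $q=\ell^j$. On the assignment $x\in\F_q^{V(G)}$, let $v$ guess $-\sum_{u\ne v}\langle a_v,b_u\rangle x_u$. By the second condition, this depends only on the hats that $v$ sees. Put $y=\sum_u x_ub_u\in\F_q^d$. By the first condition, $v$ is correct exactly when $\langle a_v,y\rangle=0$. The map $a\mapsto\langle a,y\rangle$ from $\F_\ell^d$ to $\F_q$ is $\F_\ell$-linear, and it has a nonzero kernel since $j<d$. By the third condition, this kernel contains some $a_v$.
\end{proof}

We next study the structure of blocking sets of size $O(p)$. Let $B$ be a nonempty set of points of $W$. Call a subset $I\subseteq B$ \emph{clean} if it is independent and its span contains no point of $B\setminus I$. For $r\ge0$, choose $r$ points of $B$ uniformly at random, with replacement, and let $\eta_r$ be the probability that they do not form a clean set of size $r$. Note that $\eta_0=\eta_1=0$.

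The following lemma is a form of the Poisson approximation by inclusion--exclusion. The usual moment estimates are not available, because a rare functional may vanish on a great many points of $B$. We avoid this by discarding all functionals that vanish on a dependent set.

\begin{lemma}\label{sieve}
Let $m=|B|$ and $\tau=m/p$. Let $X$ be the set of points of $B$ on which a uniformly random functional vanishes. Then
\[
 \bigl|\Pp(X=\varnothing)-e^{-\tau}\bigr|\le2\sum_{r\ge0}\eta_r\frac{(2\tau)^r}{r!}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the family of independent subsets of $B$. For $I\in\mathcal I$ we have $\Pp(I\subseteq X)=p^{-|I|}$. The sum $\sum_{I\subseteq X}(-1)^{|I|}$ equals $1$ if $X$ is empty and $0$ otherwise. Since the empty set is independent, it follows that
\begin{align}
 \Pp(X=\varnothing)
 &=\sum_{I\in\mathcal I}(-1)^{|I|}\,\Pp(I\subseteq X,\ X\in\mathcal I)\notag\\
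 &=\sum_{I\in\mathcal I}(-1/p)^{|I|}-\sum_{I\in\mathcal I}(-1)^{|I|}\,\Pp(I\subseteq X,\ X\notin\mathcal I).\label{twosums}
\end{align}
The number of independent sets of size $r$ lies between $(1-\eta_r)m^r/r!$ and $m^r/r!$. Thus the first sum in \eqref{twosums} differs from $e^{-\tau}$ by at most $\sum_r\eta_r\tau^r/r!$.

For the second sum, suppose that $I\in\mathcal I$, $I\subseteq X$ and $X\notin\mathcal I$. Extend $I$ to a maximal independent subset $J$ of $X$. Then $J\ne X$ and the span of $J$ contains all points of $X$, so $J$ is not clean. There are at most $\eta_rm^r/r!$ independent sets of size $r$ that are not clean, and each has $2^r$ subsets. By the union bound, the second sum has absolute value at most
\[
 \sum_{\substack{J\in\mathcal I\\ J\text{ not clean}}}2^{|J|}p^{-|J|}\le\sum_{r\ge0}\eta_r\frac{(2\tau)^r}{r!}.
\]
Adding the two estimates gives the lemma.
\end{proof}

To make use of the dependencies that this lemma provides, we need a statement of Sylvester--Gallai type. Logarithmic bounds of this kind are known from the study of locally decodable codes \cite{dvir,barak}, and the proof below is a version of the doubling argument of Saxena and Seshadhri \cite{saxena}.

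\begin{lemma}\label{lines}
Let $0<\gamma\le1$, and let $P$ be a nonempty set of at most $m$ points. Suppose that there are at least $\gamma m^2$ ordered pairs of distinct points of $P$ whose line contains a third point of $P$. Then some subspace of dimension at most $1+12\gamma^{-1}\log m$ contains at least $\gamma m/6$ points of $P$.
\end{lemma}
\begin{proof}
Call two distinct points of a set \emph{partners} in that set if their line contains a third point of the set. Starting with $P$, repeatedly delete a point that has fewer than $\gamma m/3$ partners in the current set.

Deleting a point $u$ with $k$ partners destroys at most $3k$ ordered pairs of partners. Indeed, $2k$ of these pairs involve $u$. Any other pair $(v,w)$ is destroyed only if $u,v,w$ were the only points on their line, and then $v$ is a partner of $u$ and determines $w$. Hence fewer than $\gamma m^2$ pairs are destroyed in total. The process therefore ends with a nonempty set $P'$ in which every point has at least $\gamma m/3$ partners.

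Suppose that a subspace $U$ contains exactly $a$ points of $P'$, where $1\le a<\gamma m/6$. Each of these points has at least $\gamma m/6$ partners outside $U$, so some point $u\in P'$ outside $U$ has at least $\gamma a/6$ partners in $U$. A line through $u$ contains at most one point of $U$. Consequently, the lines joining $u$ to these partners are distinct, and each contains a third point of $P'$, which lies outside $U$. These third points are distinct, because the lines meet only in $u$. Thus $U+u$ contains at least $(1+\gamma/6)a$ points of $P'$.

Start with a single point of $P'$, and repeat this step until the subspace contains at least $\gamma m/6$ points of $P'$. If $j$ steps are made, then $(1+\gamma/6)^j\le m$. Since $\log(1+\gamma/6)\ge\gamma/12$, we get $j\le12\gamma^{-1}\log m$. The final subspace has dimension $j+1$.
\end{proof}

\begin{theorem}\label{structure}
Let $B$ be a blocking set of $m$ points over $\F_p$, where $m\le tp$. Then some subspace of dimension at most $100e^{5t}\log m$ contains at least $e^{-5t}m/48$ points of $B$.
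\end{theorem}
\begin{proof}
Put $\theta=e^{-5t}/4$. We must find a subspace of dimension at most $25\theta^{-1}\log m$ that contains at least $\theta m/12$ points of $B$. Recall that $m\ge p\ge2$. If $m<2/\theta$, a single point will do, so assume that $m\ge2/\theta$. In particular, $\log m\ge1$.

Since $B$ is blocking, $\Pp(X=\varnothing)=0$ in Lemma~\ref{sieve}. If we had $\eta_r\le(2^r-1)\theta$ for every $r$, that lemma would give
\[
 e^{-t}\le e^{-\tau}\le2\theta e^{4\tau}\le e^{-t}/2,
\]
which is false. Let $r$ be the least integer with $\eta_r>(2^r-1)\theta$. Then $2\le r\le2^r-1<1/\theta$, and the minimality of $r$ gives
\[
 \eta_r-2\eta_{r-1}>(2^r-1)\theta-2(2^{r-1}-1)\theta=\theta.
\]

Choose $v_1,\ldots,v_{r-2},u,v$ from $B$ uniformly at random, with replacement, and put $I=\{v_1,\ldots,v_{r-2}\}$. Consider the following event:
\begin{equation}\label{event}
\begin{gathered}
 I\cup\{u\}\text{ and }I\cup\{v\}\text{ are clean sets of size }r-1,\\
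 u\ne v,\qquad I\cup\{u,v\}\text{ is not clean.}
\end{gathered}
\end{equation}
Its probability is at least $\eta_r-2\eta_{r-1}-1/m\ge\theta/2$. We may therefore fix $I$ so that at least $\theta m^2/2$ ordered pairs $(u,v)$ satisfy \eqref{event}. Let $U$ be the span of $I$, and let $P$ be the set of images in $W/U$ of the points of $B$ outside $U$.

Take a pair $(u,v)$ satisfying \eqref{event}. As $I\cup\{u\}$ is clean, no other point of $B$ has the same image as $u$, and the same holds for $v$. In particular, $I\cup\{u,v\}$ is independent. Since this set is not clean, its span contains a further point $w\in B$. This point lies in neither $U+u$ nor $U+v$, so the images of $u,v,w$ are three distinct points of $P$ on a line. Moreover, different pairs $(u,v)$ have different pairs of images.

Lemma~\ref{lines} now applies to $P$ with $\gamma=\theta/2$. The preimage in $W$ of the resulting subspace contains at least $\theta m/12$ points of $B$, and its dimension is at most
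\[
 (r-2)+1+24\theta^{-1}\log m\le25\theta^{-1}\log m.\qedhere
\]
\end{proof}

The closest earlier results that we know of concern blocking sets that are unions of few independent sets. Nagy, Pach and Tomon \cite{npt} showed that a union of $k$ independent sets is not blocking when the field is sufficiently large in terms of $k$. Jafari \cite{jafari} reached the same conclusion when the field has degree at least $k$ over its prime field. In our application we only know that large subsets have rank at least of order $(\log p)^2$, so the number of independent sets needed may be almost linear in $p$.

We now construct the graph. Fix a prime $\ell$ and an integer $d\ge\ell+1$. Let $\mathcal A$ be the family of $(\ell+1)$-element subsets of $[d]=\{1,\ldots,d\}$, and put
\[
 n=\frac{\ell^d-1}{\ell-1},\qquad h=|\mathcal A|=\binom d{\ell+1},\qquad k=\sum_{i=0}^{\ell-1}\binom di.
\]
The vertices of $G$ are the $n$ points of $\F_\ell^d$. For $A\in\mathcal A$, let $\one_A\in\F_\ell^d$ be its characteristic vector. These vectors span $h$ distinct points.

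We partition the vertices into parts $V_1,V_2,\ldots$ greedily. Suppose that $V_1,\ldots,V_{j-1}$ have been chosen and that the set $R$ of unused vertices is nonempty. If $T$ is a uniformly random invertible $d\times d$ matrix over $\F_\ell$, then $T\one_A$ spans a uniformly random point. Hence there is an invertible matrix $T_j$ such that at least $h|R|/n$ of the points spanned by the vectors $T_j\one_A$, with $A\in\mathcal A$, belong to $R$. Let $V_j$ be the set of these points, and for $v\in V_j$ let $A_v\in\mathcal A$ be the set for which $T_j\one_{A_v}$ spans $v$.

Two distinct vertices $u$ and $v$ of $G$ are declared \emph{non-adjacent} if they lie in the same part and $|A_u\cap A_v|\in\{0,\ell\}$. All other pairs are adjacent.

The next lemma bounds the minimum rank of the large induced subgraphs of $G$. It uses the polynomial method of Frankl and Wilson \cite{frankl} in two different characteristics, as in the work of Alon \cite{union} and of Lubetzky and Stav \cite{lubetzky}.

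\begin{lemma}\label{rank}
Let $\F$ be a field of characteristic different from $\ell$, and let $0<\varepsilon\le1$. Every set $S$ of at least $\varepsilon n$ vertices satisfies
\[
 \mr_\F(G[S])\ge\frac{\varepsilon^2h}{4k}.
\]
\end{lemma}
\begin{proof}
Call a part \emph{early} if at least $\varepsilon n/2$ vertices were unused just before it was chosen. Each early part has at least $\varepsilon h/2$ vertices, and the other parts together have fewer than $\varepsilon n/2$ vertices. Thus the early parts contain at least $\varepsilon n/2$ vertices of $S$. Their total size is at most $n$, so for some early part $V_j$ the set $S'=S\cap V_j$ satisfies
\[
 |S'|\ge\varepsilon|V_j|/2\ge\varepsilon^2h/4.
\]

Define a matrix $N$ over $\F$, with rows and columns indexed by $S'$, by
\[
 N_{uv}=\sum_{\substack{J\subseteq A_u\cap A_v\\|J|\le\ell-1}}(-1)^{|J|}.
\]
Each set $J\subseteq[d]$ with $|J|\le\ell-1$ contributes a matrix of rank at most one, so $\rank N\le k$. If $s=|A_u\cap A_v|\ge1$, then
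\[
 N_{uv}=\sum_{i=0}^{\ell-1}(-1)^i\binom si=(-1)^{\ell-1}\binom{s-1}{\ell-1}.
\]
For $u=v$ we have $s=\ell+1$, so $N_{vv}=(-1)^{\ell-1}\ell$, which is nonzero in $\F$. For adjacent $u,v\in S'$ we have $1\le s\le\ell-1$, so $N_{uv}=0$.

Let $M$ be the principal submatrix on $S'$ of any matrix that fits $G[S]$. The entrywise product of $M$ and $N$ is a diagonal matrix with nonzero diagonal entries. It is also a submatrix of the Kronecker product $M\otimes N$. Therefore $|S'|\le\rank M\cdot\rank N\le k\rank M$, and the lemma follows.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the graph constructed above. For $v\in V_j$, put
\[
 a_v=T_j\one_{A_v},\qquad b_v=(T_j^{-1})^{\mathsf T}\one_{A_v}.
\]
If $u$ and $v$ lie in the same part, then $\langle a_v,b_u\rangle$ is $|A_u\cap A_v|$ reduced modulo $\ell$. This is $1$ when $u=v$, and $0$ when $u$ and $v$ are distinct and non-adjacent. Vertices in different parts are adjacent, and $a_v$ spans the point $v$. Hence Lemma~\ref{strategy} applies. Since $n<\ell^d$, this proves the first assertion.

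For the second assertion, we fix $\ell$ and let $d\to\infty$. Suppose that $G$ is linearly $p$-solvable, where $p$ is coprime to $\ell$ and $p\ge18n/\log\log n$. Put $t=(n+1)/p$. Since $\log n=\Theta(d)$, we have
\begin{equation}\label{tbound}
 e^t\le d^{1/18+o(1)},
\end{equation}
uniformly in $p$. Let $B$ be the blocking set given by Lemma~\ref{translate}, and put $m=|B|$. Then
\[
 e^{-t}n\le n/t\le p\le m\le n+1=tp.
\]
By Theorem~\ref{structure} and Lemma~\ref{translate}, there is a set $S$ of vertices with
\[
 |S|\ge\frac{e^{-6t}n}{48}-1,\qquad\mr_{\F_p}(G[S])\le100e^{5t}\log(n+1).
\]
By \eqref{tbound} we have $e^{-6t}n\to\infty$, so $|S|\ge e^{-6t}n/50$ when $d$ is large. Lemma~\ref{rank} with $\varepsilon=e^{-6t}/50$ then gives
\[
 \mr_{\F_p}(G[S])\ge\frac{e^{-12t}h}{10^4k}.
\]
Comparing the two bounds and using \eqref{tbound} again, we obtain
\[
 \frac hk\le10^6e^{17t}\log(n+1)\le d^{35/18+o(1)}.
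\]
However, $h=\Theta(d^{\ell+1})$ and $k=\Theta(d^{\ell-1})$, so $h/k=\Theta(d^2)$. This is a contradiction for large $d$.
\end{proof}

In particular, no constant factor can restore monotonicity.

\begin{corollary}\label{ratio}
For every $C>1$ there are a graph $G$ and a power $q$ of $2$ such that $G$ is linearly $q$-solvable, but is not linearly $p$-solvable for any odd prime power $p\ge q/C$. Moreover, $q$ can be taken arbitrarily large.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} with $\ell=2$ and $q=2^{d-1}>n/2$, where $d$ is large enough that $\log\log n\ge36C$.
\end{proof}

\section{Prescribed characteristics and a small example}\label{sec:more}
We first show that any nonempty finite set of characteristics can be singled out in the same way.

\begin{corollary}\label{prescribed}
Let $\Pi$ be a nonempty finite set of primes, and let $N$ be sufficiently large. There is a graph $G$ on at most $2|\Pi|N$ vertices such that, for every prime power $q$ with
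\[
 \frac{40N}{\log\log N}\le q\le N,
\]
the graph $G$ is linearly $q$-solvable if and only if the characteristic of $\F_q$ belongs to $\Pi$.
\end{corollary}
\begin{proof}
For each $\ell\in\Pi$, choose $d$ with $\ell^{d-1}\le N<\ell^d$, and let $G_\ell$ be the graph given by Theorem~\ref{main}. Its order $n_\ell$ satisfies $N/\ell<\ell^{d-1}\le n_\ell\le2N$. Thus $G_\ell$ is linearly solvable over every field of characteristic $\ell$ with at most $N$ elements. Also,
\[
 \frac{18n_\ell}{\log\log n_\ell}\le(36+o(1))\frac N{\log\log N},
\]
so $G_\ell$ is not linearly $q$-solvable for any other $q$ in the stated range.

Let $G$ be the disjoint union of the graphs $G_\ell$. A winning strategy on one of them gives a winning strategy on $G$. Conversely, if a strategy on $G$ can be defeated on each $G_\ell$, then the losing assignments combine to defeat it on $G$. The result follows.
\end{proof}

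The graphs in Theorem~\ref{main} are very large. If the two fields may be close in size, there is a much smaller example. Here the role of Theorem~\ref{structure} is played by the following theorem of Blokhuis.

\begin{theorem}[\cite{blokhuis}]\label{blokhuis}
Let $p$ be an odd prime. A blocking set in $\F_p^3$ with fewer than $3(p+1)/2$ points contains all $p+1$ points of some line.
\end{theorem}

This is known to extend to higher dimensions; see Heim \cite{heim}. For completeness we include the projection argument, which also appears in \cite{jafari}.

\begin{lemma}\label{project}
Theorem~\ref{blokhuis} holds with $\F_p^3$ replaced by any finite-dimensional vector space $W$ over $\F_p$.
\end{lemma}
\begin{proof}
Let $B$ be blocking in $W$, with $|B|<3(p+1)/2$. We use induction on $\dim W$. If $\dim W\le3$, embed $W$ in $\F_p^3$ and apply Theorem~\ref{blokhuis}.

Otherwise $W$ has more than $p^3$ points, so we can choose a point $u\notin B$. The image of $B$ in $W/u$ is blocking, so by induction it contains all points of a line. The preimage $E$ of this line has dimension three and contains at least $p+1$ points of $B$. If these points form a blocking set in $E$, we are done by Theorem~\ref{blokhuis}.

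If they do not, take a functional on $E$ that vanishes on none of them, and extend it to $W$ uniformly at random. The extension vanishes on each point outside $E$ with probability $1/p$. As $B$ is blocking, it has at least $p$ points outside $E$. Hence $|B|\ge2p+1>3(p+1)/2$, a contradiction.
\end{proof}

\begin{theorem}\label{small}
There is a graph on $31$ vertices that is linearly $25$-solvable but not linearly $23$-solvable.
\end{theorem}
\begin{proof}
The vertices of $G$ are the $31$ points of $\F_5^3$. For each point $v$, fix a vector $a_v$ spanning it. Call $v$ \emph{isotropic}, \emph{square} or \emph{non-square} according as $\langle a_v,a_v\rangle$ is $0$, $\pm1$ or $\pm2$. This does not depend on the choice of $a_v$. Two distinct points are non-adjacent if they are orthogonal and neither is isotropic. All other pairs are adjacent.

If $v$ is not isotropic, put $b_v=a_v/\langle a_v,a_v\rangle$. If $v$ is isotropic, let $b_v$ be any vector with $\langle a_v,b_v\rangle=1$. Lemma~\ref{strategy}, with $\ell=5$ and $d=3$, shows that $G$ is linearly $25$-solvable.

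Call a set of three pairwise non-adjacent vertices a \emph{frame}. We claim that every set of $23$ vertices contains a frame. Up to permutations of the coordinates, the isotropic points are spanned by $(1,\pm2,0)$, and the non-square points by $(1,\pm1,0)$ and $(1,\pm1,\pm1)$. This gives $6$ isotropic points, $10$ non-square points and $15$ square points.

Let $v$ be a square point. The dot product restricted to $v^\perp$ is non-degenerate and has square discriminant, so $v^\perp$ is isometric to $\F_5^2$ with its standard dot product. The non-isotropic points of this space form two orthogonal pairs: the square points spanned by $(1,0)$ and $(0,1)$, and the non-square points spanned by $(1,1)$ and $(1,-1)$. It follows that the square points are partitioned into $5$ frames, and that there are $15$ further frames, one through each square point, whose other two points are non-square. A non-square point $u$ lies in at most three frames, since the frames through $u$ give disjoint pairs among the six points of $u^\perp$.

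Suppose that a set with $s$ square points and $s'$ non-square points meets every frame. Then $s\ge5$ and $s+3s'\ge15$. Hence $3(s+s')\ge25$, and the set has at least $9$ points. Since $31-23=8$, the claim follows.

Now suppose that $G$ is linearly $23$-solvable. Lemma~\ref{translate} gives a blocking set over $\F_{23}$ with at most $32$ points. Since $32<36$, Lemma~\ref{project} shows that it contains all $24$ points of a line. By Lemma~\ref{translate}, there is a set $S$ of at least $23$ vertices with $\mr_{\F_{23}}(G[S])\le2$. But $S$ contains a frame, so every matrix that fits $G[S]$ has a nonsingular diagonal $3\times3$ submatrix. This is a contradiction.
\end{proof}

\section{Limits of the argument and open problems}\label{sec:limits}
The logarithm in Theorem~\ref{structure} is necessary. Let $p=2^{d-1}$ with $d\ge2$, and let $B$ consist of the $2^d-1$ points of $\F_p^d$ spanned by the nonzero vectors of $\F_2^d$. This set is blocking by the argument in Lemma~\ref{strategy}, and $|B|<2p$. Vectors that are independent over $\F_2$ remain independent over $\F_p$, so a subspace of dimension $r$ contains fewer than $2^r$ points of $B$. Any subspace containing a fixed proportion of $B$ therefore has dimension $\Omega(\log p)$.

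We have not tried to optimise the bound $18n/\log\log n$ in Theorem~\ref{main}. However, our graphs cannot give a ratio larger than a power of $\log n$. Each part has at most $h$ vertices, so choosing one vertex from each part gives a clique of size at least $n/h$. Thus $G$ is linearly $p$-solvable for every prime power $p\le n/h$, and $h=O((\log n)^{\ell+1})$.

There are natural candidates for a larger ratio, because small minimum rank by itself gives a linear strategy. The following observation is the union bound of \cite[Lemma~3.3]{abst} applied to the column space of a matrix.

\begin{proposition}\label{converse}
Let $G$ be a graph on $n$ vertices, and put $r=\mr_{\F_q}(G)$. If $n\ge rq\log q$, then $G$ is linearly $q$-solvable.
\end{proposition}
\begin{proof}
Let $M$ be a matrix of rank $r$ that fits $G$, and choose $c\in\F_q^{V(G)}$ uniformly at random. The expected number of vectors in the column space of $M$ that differ from $c$ in every coordinate is
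\[
 q^r(1-1/q)^n<q^re^{-n/q}\le1.
\]
Fix $c$ for which there is no such vector. Let each player $v$ guess the value of $x_v$ that would make $(Mx)_v=c_v$. This is a winning linear strategy.
\end{proof}

For any two distinct primes $\ell$ and $\ell'$, Lubetzky and Stav \cite{lubetzky} constructed $n$-vertex graphs with minimum rank $n^{o(1)}$ over $\F_\ell$ and $n^{1-o(1)}$ over $\F_{\ell'}$. By Proposition~\ref{converse}, these graphs are linearly solvable over a field of characteristic $\ell$ with $n^{1-o(1)}$ elements. Theorem~\ref{structure} cannot rule out a strategy with polynomially fewer colours in characteristic $\ell'$, since its conclusion is trivial once $t\ge(\log m)/5$. We do not know whether the smaller field can even be kept fixed.

\begin{problem}
Is there a prime power $p$ such that, for arbitrarily large $q$, some graph is linearly $q$-solvable but not linearly $p$-solvable?
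\end{problem}

In all our examples the larger field has a proper subfield, and the two fields have different characteristics. It would be interesting to know whether either feature is needed.

\begin{problem}
Can a graph be linearly $q$-solvable but not linearly $p$-solvable when $p<q$ are both primes? Can this happen when $p<q$ are powers of the same prime?
\end{problem}

\end{document}
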